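\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\En}{\mathcal{E}_{\log}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Dc}{D_{\mathrm{sup},\mathrm{cap}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Low energy points from the midpoint rule]{Low energy points on the sphere\\ from the midpoint rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer algebra, of the theorem of Beltr\'an, Etayo and L\'opez-G\'omez that provides, for every $N$, an explicit random set of $N$ points on $\Sp$ with very small logarithmic energy and cap discrepancy of order $N^{-1/2}$. It rests on one identity, which expresses the expected energy of polygons on parallels through a fixed function of one variable. The error term improves from $O(\sqrt N\log N)$ to $O(\sqrt N)$, and the result for $\RP$ follows as well.
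\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This note concerns sets of points on the sphere that are simple to write down and whose logarithmic energy and discrepancy can be determined rigorously. Our aim is to reach the main theorem of \cite{BEL} by an argument that can be checked by hand.

\subsection{Logarithmic energy}
For $\omega_N=\{x_1,\dots,x_N\}\subset\Sp$, write
\[
\En(\omega_N)=-\sum_{i\ne j}\log\|x_i-x_j\|.
\]
Smale's 7th problem \cite{Smale} asks for an efficient way to come within $O(\log N)$ of the minimum $m_N$ of this quantity. B\'etermin and Sandier \cite{BS} proved that
\[
m_N=W_{\log}(\Sp)N^2-\tfrac12N\log N+C_{\log}N+o(N),\qquad W_{\log}(\Sp)=\tfrac12-\log2,
\]
for a constant $C_{\log}\le-0.0556\ldots$ Equality was conjectured in \cite{BHS}, and a proof has been announced in \cite{OAI}. Explicit constructions are therefore compared by their coefficient of $N$.

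\subsection{Discrepancy}
Let $\sigma$ be the area measure on $\Sp$, normalized to have mass $1$. We measure the uniformity of $\omega_N$ by
\[
\Dc(\omega_N)=\sup_C\left|\frac{\#(\omega_N\cap C)}{N}-\sigma(C)\right|,
\]
where $C$ ranges over the spherical caps, that is, the intersections of $\Sp$ with open half-spaces.

\subsection{The real projective plane}
Representing points of $\RP$ by unit vectors, set
\[
\En^{\mathbb P}(\omega_N)=-\sum_{i\ne j}\log\sqrt{1-\langle x_i,x_j\rangle^2}.
\]
The corresponding continuous energy is $W_{\log}(\RP)=1-\log 2$.

\subsection{The Diamond ensemble and related constructions}
Beltr\'an and Etayo \cite{BE} placed randomly rotated regular polygons on parallels, with sizes given by a piecewise linear function. For $N=239m^2+2$ they obtained the coefficient $c_\diamond=-0.049222\ldots$, whose closed form is \eqref{eq:cdiamond} below. Together with L\'opez-G\'omez \cite{BEL}, they extended this to all $N$ and to $\RP$. That proof applies Euler--Maclaurin estimates to three families of functions, distributes the leftover points by cases, and evaluates the resulting integrals with computer algebra. For the discrepancy it relies on Etayo's equal area partition into cells of small diameter \cite{Etayo}.

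A heuristic in \cite[Sec.~3.1]{BE}, with equidistant parallels carrying non-integer numbers of points, predicts the slightly lower coefficient $(1-\log3)/2$. According to Kabra et al.\ \cite{Kabra}, the Pearl ensemble of Gariboldi and Gigante \cite{GG} has a proven expected energy which, to the digits they report, corresponds to that coefficient. We know \cite{GG} only through this report, so we claim no priority for the value and have not been able to compare the two arguments. The construction of \cite{Kabra} itself reaches $-0.0556\ldots$, but its analysis depends on an unproved locality assumption.

\subsection{Main results}
For $s>0$ let
\begin{equation}\label{eq:c}
c(s)=\frac{s^2-\log3}{2}-\log s.
\end{equation}
The minimum of this function is $c(1)=(1-\log3)/2=-0.049306\ldots$, and $c$ increases to infinity on $[1,\infty)$. Throughout, asymptotic formulas refer to $N\to\infty$, and implied constants depend at most on the parameter $s$.

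\begin{theorem}\label{thm:sphere}
Fix $s\ge1$. For every $N\in\mathbb N$, Definition~\ref{def:main} gives an explicit set $\diamond_s(N)$ of $N$ points on $\Sp$, depending on random phases, with
\[
\Ex\bigl[\En(\diamond_s(N))\bigr]=W_{\log}(\Sp)N^2-\tfrac12N\log N+c(s)N+O(\sqrt N).
\]
If $s=1$, the error is $O(\log N)$. There is a constant $c_2=c_2(s)$ such that, for every $N$ and all values of the phases,
\[
\frac{1}{2\sqrt N}\le\Dc(\diamond_s(N))\le\frac{c_2}{\sqrt N}.
\]
\end{theorem}

\begin{theorem}\label{thm:proj}
Fix $s\ge1$. For every $N\in\mathbb N$ there is an explicit set $\diamond_s^{\mathbb P}(N)$ of $N$ points on $\RP$, depending on random phases, with
\[
\Ex\bigl[\En^{\mathbb P}(\diamond^{\mathbb P}_s(N))\bigr]=W_{\log}(\RP)N^2-\tfrac12N\log N+\bigl(c(s)-\tfrac12\log2\bigr)N+O(\sqrt N).
\]
\end{theorem}

Since $c_\diamond>c(1)$, there is a unique $s_\diamond=1.00918\ldots>1$ with $c(s_\diamond)=c_\diamond$. \emph{Taking $s=s_\diamond$ gives Theorems 1.1 and 1.3 of \cite{BEL}, with exactly their constant and with a smaller error term.} Taking $s=1$ lowers the constant.

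Several ingredients come from earlier work. The averaging over rotations, the sinusoidal profile of the polygon sizes and, heuristically, the function \eqref{eq:c} are in \cite{BE}. Rounding cumulative counts is the device behind the zonal equal area partitions of \cite{RSZ,Leopardi}. Polygons on the central parallels of bands of matching area are used in \cite{BEMO,BL,BMO}. The simplification lies in Theorem~\ref{thm:formula}, which holds for arbitrary polygon sizes and shows that each point contributes $c(s_j)$, where $s_j$ measures how crowded its parallel is. If all the $s_j$ are nearly equal, there is no sum left to evaluate. We also replace the partition argument for the discrepancy by two one-dimensional counts.

\subsection{Structure of the paper}
Section~\ref{sec:sphere}, together with the Taylor estimate in Lemma~\ref{lem:mid}, is the whole proof of Theorem~\ref{thm:sphere}. Section~\ref{sec:proj} deduces Theorem~\ref{thm:proj}. Section~\ref{sec:original}, which is not needed for either theorem, applies the same identity to the particular set chosen in \cite{BEL} and computes $c_\diamond$ by hand. Section~\ref{sec:aux} contains two auxiliary lemmas. No result from the literature is used in the proofs.

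\section{The ensemble on the sphere}\label{sec:sphere}

\subsection{A general construction}
We describe a point of $\Sp$ by its \emph{depth} $t\in[0,1]$ and its longitude $\varphi$:
\[
x(t,\varphi)=\Bigl(2\sqrt{t(1-t)}\cos\varphi,\ 2\sqrt{t(1-t)}\sin\varphi,\ 1-2t\Bigr).
\]
Then $d\sigma=dt\,d\varphi/2\pi$ and, as one sees by squaring both sides,
\begin{equation}\label{eq:dist}
\|x(t,\varphi)-x(u,\psi)\|=2\,\Bigl|\sqrt{t(1-u)}\,e^{i\varphi}-\sqrt{u(1-t)}\,e^{i\psi}\Bigr|.
\end{equation}

\begin{definition}\label{def:Omega}
Given integers $0=n_0<n_1<\dots<n_M=N$, put
\[
r_j=n_j-n_{j-1},\qquad t_j=\frac{n_{j-1}+n_j}{2N},\qquad 1\le j\le M.
\]
The set $\Omega(\{n_j\})$ is the union of the regular polygons
\[
P_j=\{x(t_j,\theta_j+2\pi k/r_j):0\le k<r_j\},
\]
where the phases $\theta_j$ are independent and uniform in $[0,2\pi]$.
\end{definition}

Thus $t_j$ is the midpoint of the interval $B_j=[n_{j-1}/N,n_j/N)$, of length $r_j/N$. We add the point $1$ to $B_M$, so that the $B_j$ partition $[0,1]$. Finally, let
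\[
w_j=\sqrt{12Nt_j(1-t_j)},\qquad s_j=r_j/w_j.
\]
The number $w_j$ is $\sqrt{3N}$ times the radius of the $j$th parallel. Both $t_j$ and $1-t_j$ are at least $1/(2N)$ and one of them is at least $1/2$, so $\sqrt3\le w_j\le\sqrt{3N}$.

\subsection{A formula for the expected logarithmic energy}

\begin{theorem}\label{thm:formula}
For any choice of the $n_j$,
\[
\Ex\bigl[\En(\Omega(\{n_j\}))\bigr]=W_{\log}(\Sp)N^2-\tfrac12N\log N+\sum_{j=1}^Mr_j\,c(s_j)+R,
\]
where $0\le R\le108\sum_js_j^6/r_j$.
\end{theorem}

\begin{proof}
The mean of $\log|A-Be^{i\varphi}|$ over $\varphi$ is $\log\max(|A|,|B|)$. Hence, by \eqref{eq:dist}, if $x\in P_j$ and $y\in P_k$ with $j<k$, then
\begin{equation}\label{eq:pair}
\Ex\bigl[\log\|x-y\|\bigr]=\log2+\tfrac12\log t_k+\tfrac12\log(1-t_j).
\end{equation}
The distances from one vertex of $P_j$ to the others have product $r_j\bigl(2\sqrt{t_j(1-t_j)}\bigr)^{r_j-1}$. So the ordered pairs inside $P_j$ contribute the right-hand side of \eqref{eq:pair} with $k=j$ each, and $r_j\log r_j$ more in total.

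The number of ordered pairs of distinct points for which the larger polygon index is $j$ equals
\[
n_j(n_j-1)-n_{j-1}(n_{j-1}-1)=r_j(2Nt_j-1).
\]
By symmetry, the smaller index is $j$ for $r_j(2N(1-t_j)-1)$ pairs. The expected energy is therefore
\begin{multline}\label{eq:count}
-N(N-1)\log2-\sum_jr_j\log r_j\\
-\sum_jr_j\Bigl[\bigl(Nt_j-\tfrac12\bigr)\log t_j+\bigl(N(1-t_j)-\tfrac12\bigr)\log(1-t_j)\Bigr].
\end{multline}
Let $H(t)=-t\log t-(1-t)\log(1-t)$. As $r_j/\sqrt{t_j(1-t_j)}=s_j\sqrt{12N}$, this expression equals
\begin{equation}\label{eq:entropy}
-N^2\log2-\tfrac12N\log(3N)-\sum_jr_j\log s_j+\sum_jNr_jH(t_j).
\end{equation}
The last sum is a midpoint rule for $N^2\int_0^1H=N^2/2$. Lemma~\ref{lem:mid}, with $t=t_j$ and $h=r_j/(2N)$, gives
\[
Nr_jH(t_j)=N^2\int_{B_j}H+\frac{r_js_j^2}{2}+108\,\vartheta_j\frac{s_j^6}{r_j},\qquad0\le\vartheta_j\le1.
\]
Summing over $j$ and substituting in \eqref{eq:entropy} finishes the proof.
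\end{proof}

\subsection{The ensemble for any number of points}
We now choose the $n_j$ so that every $s_j$ is close to $s$. To do so, we cut the sphere into bands of equal angular width and round $N$ times the measure of each polar cap.

\begin{definition}\label{def:main}
Let $s\ge1$. If $N\ge5s^2$, let $M\ge2$ be the largest even integer not exceeding $\frac\pi s\sqrt{N/12}$; otherwise let $M=1$. We set $\diamond_s(N)=\Omega(\{n_j\})$, where
\[
n_j=\text{the integer nearest to }N\sin^2\frac{j\pi}{2M},\qquad0\le j\le M,
\]
and ties go to the even integer.
\end{definition}

The parity conventions matter only for $\RP$. Note that $n_0=0$, $n_M=N$ and $M\le\sqrt N$. The next lemma shows in particular that the $n_j$ increase strictly.

\begin{lemma}\label{lem:round}
Let $N\ge5s^2$, $a=\pi/(2M)$ and $\alpha_j=(2j-1)a$. For $1\le j\le M$,
\[
r_j\ge\min(j,M+1-j),\qquad1-2t_j=\cos\alpha_j+O(1/N),\qquad r_j=sw_j+O(1).
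\]
\end{lemma}

\begin{proof}
Since $n_j$ is within $1/2$ of $N(1-\cos2ja)/2$, taking differences and sums gives
\[
|r_j-N\sin a\sin\alpha_j|\le1,\qquad|1-2t_j-\cos a\cos\alpha_j|\le1/N.
\]
Let $k=\min(j,M+1-j)$. From $\sin y\ge2y/\pi$ on $[0,\pi/2]$ and $M^2<N$ we get $N\sin a\sin\alpha_j\ge N(2k-1)/M^2>2k-1$. Thus the integer $r_j$ is at least $2k-1\ge k$.

Next, $a=s\sqrt{3/N}+O(1/N)$. So $\cos a=1+O(1/N)$, which proves the second claim, and
\[
r_j=s\sqrt{3N}\sin\alpha_j+O(1),\qquad w_j^2=3N\bigl(1-(1-2t_j)^2\bigr)=3N\sin^2\alpha_j+O(1).
\]
The third claim follows because $|\sqrt A-\sqrt B|\le\sqrt{|A-B|}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}

\subsubsection{The expected energy}
Since $r_j,w_j\ge1$ and $r_j=sw_j+O(1)$, both $s_j$ and $1/s_j$ are bounded, and $s_j=s+O(1/r_j)$. By the mean value theorem,
\[
r_j\,c(s_j)=r_j\,c(s)+O(1).
\]
Theorem~\ref{thm:formula} now gives the stated formula, with error $O(M)=O(\sqrt N)$. If $s=1$, then $c'(s)=0$ and the $O(1)$ above becomes $O(1/r_j)$. The total error is then $O(\sum_j1/r_j)$, which is $O(\log N)$ by Lemma~\ref{lem:round}.\qed

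\subsubsection{The discrepancy}\label{sec:disc}
Let $r_*=\max_jr_j$. We claim that, for any set as in Definition~\ref{def:Omega} and any phases,
\begin{equation}\label{eq:disc}
r_*/2\le N\Dc\le M+2r_*.
\end{equation}
This suffices, since $M\le\sqrt N$, $r_*\ge N/M\ge\sqrt N$, and $r_*=O(\sqrt N)$ by Lemma~\ref{lem:round}.

For the lower bound, take $j$ with $r_j=r_*$. The caps $\{t<t_j\}$ and $\{t<t_j+\varepsilon\}$ differ by at least $r_*$ points and by measure $\varepsilon$. Let $\varepsilon\to0$.

For the upper bound, fix a cap $C$. It meets each circle in an arc, possibly empty or full. If $f(t)$ denotes the fraction of the parallel of depth $t$ lying in $C$, then $\#(P_j\cap C)$ is within $1$ of $r_jf(t_j)$. These errors add up to at most $M$. Now let $I_\varphi=\{t:x(t,\varphi)\in C\}$. Then
\[
\sum_jr_jf(t_j)-N\sigma(C)=\frac1{2\pi}\int_0^{2\pi}\sum_j\Bigl(r_j\mathbf 1_{I_\varphi}(t_j)-N|I_\varphi\cap B_j|\Bigr)\,d\varphi.
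\]
A meridian is half of a circle, so $I_\varphi$ or its complement in $[0,1]$ is an interval. Hence at most two of the $B_j$ meet both $I_\varphi$ and its complement. Their terms have modulus at most $r_*$, and all other terms vanish because $t_j\in B_j$ and $N|B_j|=r_j$. This proves \eqref{eq:disc}.\qed

\section{The ensemble in the real projective plane}\label{sec:proj}

\subsection{The construction}
Suppose $2N\ge5s^2$; for the finitely many other $N$, any $N$ distinct points will do. In this section $M,n_j,r_j,t_j$ refer to $\diamond_s(2N)$. The parity conventions of Definition~\ref{def:main} give $n_{M-j}=2N-n_j$. Hence $n_{M/2}=N$, $r_{M+1-j}=r_j$ and $t_{M+1-j}=1-t_j$. We define
\[
\diamond_s^{\mathbb P}(N)=P_1\cup\dots\cup P_{M/2}.
\]
These $N$ points lie in the open northern hemisphere, so they are distinct in $\RP$.

\subsection{Proof of Theorem \ref{thm:proj}}
Write $\omega=\diamond_s^{\mathbb P}(N)$. The identity $\|x-y\|\,\|x+y\|=2\sqrt{1-\langle x,y\rangle^2}$ gives, as observed in \cite{BEL},
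\[
\En^{\mathbb P}(\omega)=\tfrac12\En(\omega\cup-\omega)+N^2\log2.
\]
The polygons of $\omega\cup-\omega$ have the same sizes and depths as those of $\diamond_s(2N)$. Any two of them have independent uniform phases, except for the pairs $P_j,-P_j$.

Put $q_j=t_j/(1-t_j)<1$. By \eqref{eq:dist},
\[
\|x(t_j,\varphi)+x(t_j,\psi)\|=2(1-t_j)\,|1+q_je^{i(\varphi-\psi)}|.
\]
Since $\prod_{\zeta^r=1}(1+q\zeta)=1-(-q)^r$, it follows that
\[
\sum_{x,y\in P_j}\log\|x+y\|=r_j^2\log\bigl(2(1-t_j)\bigr)+r_j\log\bigl(1-(-q_j)^{r_j}\bigr).
\]
By \eqref{eq:pair}, the first term on the right is the value that independent phases would give. Therefore
\[
\Ex\bigl[\En^{\mathbb P}(\omega)\bigr]=\tfrac12\Ex\bigl[\En(\diamond_s(2N))\bigr]+N^2\log2-\sum_{j=1}^{M/2}r_j\log\bigl(1-(-q_j)^{r_j}\bigr).
\]
The last sum is $O(\sqrt N)$ by Lemma~\ref{lem:anti}. We conclude by Theorem~\ref{thm:sphere}, as $2W_{\log}(\Sp)+\log2=W_{\log}(\RP)$.\qed

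\section{The quasioptimal generalized Diamond ensemble}\label{sec:original}

We now check that the method also covers the specific set $\diamond_{\mathrm{gen}}(N)$ defined in \cite[Secs.~2.5 and 2.6]{BEL}. Let $\rho$ be the continuous function on $[0,7]$ with $\rho(0)=0$ and slopes $6,6,5,4,3,2,1$ on the successive unit intervals. For large $N$, that set consists of the two poles and $14m-1$ regular polygons with independent uniform phases, where
\[
N=239m^2+O(m),\qquad r_j=r_{14m-j}=m\rho(j/m)+O(1)\quad(1\le j\le7m).
\]
Regard the poles as one-point polygons numbered $0$ and $14m$, and define $t_j,B_j,s_j$ from the polygon sizes as in Section~\ref{sec:sphere}. The heights chosen in \cite{BEL} put the $j$th polygon at depth $\tau_j=(Nt_j-\frac12)/(N-1)$ rather than $t_j$.

\begin{proposition}
The expected energy of $\diamond_{\mathrm{gen}}(N)$ is
\[
W_{\log}(\Sp)N^2-\tfrac12N\log N+c_\diamond N+O(\sqrt N),
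\]
and its cap discrepancy has exact order $N^{-1/2}$, uniformly in the phases.
\end{proposition}

\begin{proof}
We have $|\tau_j-t_j|\le1/(2N)$, with equality only at the poles, so $\tau_j\in B_j$. This is all that Section~\ref{sec:disc} requires of the depths, and \eqref{eq:disc} gives the discrepancy.

The expected energy is \eqref{eq:count} with $\tau_j$ replacing $t_j$ inside the logarithms, where $0\log0=0$. This replacement lowers it by
\[
(N-1)\sum_jr_j\Bigl[\tau_j\log\frac{\tau_j}{t_j}+(1-\tau_j)\log\frac{1-\tau_j}{1-t_j}\Bigr].
\]
Since $1-1/y\le\log y\le y-1$, each bracket lies between $0$ and $(\tau_j-t_j)^2/(t_j(1-t_j))$. So the change is at most $3\sum_js_j^2/r_j$, and Theorem~\ref{thm:formula} remains valid with $|R|\le\sum_j(108s_j^6+3s_j^2)/r_j$.

Let $p(x)=\int_0^x\rho$, so that $p(7)=239/2$, and let
\[
S^2=\frac{239\rho^2}{12\,p\,(239-p)}.
\]
As $\rho^2=12p$ on $[0,2]$, the function $S$ is positive and Lipschitz on $[0,7]$. For $1\le j\le7m$ we have $r_j\asymp j$, $Nt_j\asymp j^2$ and $Nt_j=m^2p(j/m)+O(j)$. Hence all the $s_j$, including those of the poles, stay in a fixed compact subset of $(0,\infty)$, and $s_j=S(j/m)+O(1/j)$ for $1\le j\le7m$. Thus $R=O(m)$, and a Riemann sum gives
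\[
\sum_jr_j\,c(s_j)=2m^2\int_0^7\rho\,c(S)\,dx+O(m)=\kappa N+O(\sqrt N),
\]
where $\kappa=\frac2{239}\int_0^{239/2}c(S)\,dp$.

It remains to evaluate $\kappa$. We have
\[
c(S)=\frac{239\rho^2}{24\,p\,(239-p)}-\log\rho+\frac12\log\frac{4p(239-p)}{239},
\]
and the last term has mean $\frac12\log956-1$ over $0\le p\le239/2$. Where $\rho$ has slope $\beta$, we have $\rho^2=A+2\beta p$ for a constant $A$. There the first two terms have the antiderivative, with respect to $p$,
\[
\frac{A\log p-(A+478\beta)\log(239-p)}{24}-\frac{\rho^2\log\rho}{2\beta}+\frac p2.
\]
Initially $A=0$. At each corner $\beta$ drops by $1$ and $A$ grows by $2p$. Collecting the boundary terms, with $\rho(7)=27$, we obtain
\begin{multline*}
\kappa=\frac43\log239+\frac76\log2-\frac12-\frac{729}{239}\log27\\
+\sum\left(\frac{\rho^2\log\rho}{239\,\beta(\beta-1)}-\frac{p\log p+(239-p)\log(239-p)}{1434}\right).
\end{multline*}
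The sum runs over the five corners, with $\beta$ the slope on the left:
\[
(\beta,\rho,p)=(6,12,12),\ (5,17,\tfrac{53}2),\ (4,21,\tfrac{91}2),\ (3,24,68),\ (2,26,93).
\]
Factoring into primes gives
\begin{equation}\label{eq:cdiamond}
\begin{split}
14340\,\kappa={}&19120\log239-2270\log227-1460\log73-265\log53\\
&-1935\log43-930\log31-1710\log19-1938\log17\\
&+19825\log13+1750\log7-4250\log5-131307\log3\\
&+56586\log2-7170,
\end{split}
\end{equation}
which is the formula defining $c_\diamond$ in \cite{BE,BEL}.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:mid}
Let $H(t)=-t\log t-(1-t)\log(1-t)$. If $0<h\le\min(t,1-t)$, then for some $\vartheta\in[0,1]$,
\[
H(t)=\frac1{2h}\int_{t-h}^{t+h}H(u)\,du+\frac{h^2}{6t(1-t)}+\vartheta\,\frac{h^4}{t^3(1-t)^3}.
\]
\end{lemma}

\begin{proof}
The series $(1+y)\log(1+y)=y+\sum_{k\ge2}\frac{(-y)^k}{k(k-1)}$ converges uniformly on $[-1,1]$. Substituting $u=t(1+y)$ and integrating term by term,
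\[
\frac1{2h}\int_{t-h}^{t+h}u\log u\,du=t\log t+\frac{h^2}{6t}+\frac{h^4}{t^3}\sum_{k\ge2}\frac{(h/t)^{2k-4}}{(2k-1)\,2k\,(2k+1)}.
\]
The last sum lies in $[0,1]$. Add the same identity for $1-t$ and use $t^3+(1-t)^3\le1$.
\end{proof}

\begin{lemma}\label{lem:anti}
In the notation of Section~\ref{sec:proj},
\[
\sum_{j=1}^{M/2}r_j\bigl|\log\bigl(1-(-q_j)^{r_j}\bigr)\bigr|=O(\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $z_j=1-2t_j>0$, so that $q_j=(1-z_j)/(1+z_j)\le e^{-2z_j}$. As $|\log(1\pm y)|\le y/(1-y)$ for $0\le y<1$, the $j$th term is at most
\[
\frac{r_j}{e^{2r_jz_j}-1}\le\frac1{2r_jz_j^2}.
\]
Put $k=M/2+1-j$. Then $\cos\alpha_j=\sin((2k-1)a)\ge k/M$, so Lemma~\ref{lem:round} gives $z_j\ge k/(2M)$ for large $N$, as well as $r_j\ge j$. Since $M^2\le8(j^2+k^2)$, the $j$th term is at most $16(j/k^2+1/j)$. These bounds add up to $O(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} C. Beltr\'an and U. Etayo, \emph{The Diamond ensemble: a constructive set of spherical points with small logarithmic energy}, J. Complexity \textbf{59} (2020), 101471; arXiv:1809.09416.

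\bibitem{BEL} C. Beltr\'an, U. Etayo and P. R. L\'opez-G\'omez, \emph{Low energy points on the sphere and the real projective plane}, arXiv:2206.08086 (2022).

\bibitem{BEMO} C. Beltr\'an, U. Etayo, J. Marzo and J. Ortega-Cerd\`a, \emph{A sequence of polynomials with optimal condition number}, J. Amer. Math. Soc. \textbf{34} (2021), 219--244.

\bibitem{BL} C. Beltr\'an and F. Lizarte, \emph{On the minimum value of the condition number of polynomials}, arXiv:2012.05138 (2020).

\bibitem{BMO} C. Beltr\'an, J. Marzo and J. Ortega-Cerd\`a, \emph{A set of points with optimal $L^2$ spherical cap discrepancy}, arXiv:2609.27708 (2026).

\bibitem{BS} L. B\'etermin and E. Sandier, \emph{Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere}, Constr. Approx. \textbf{47} (2018), 39--74.

\bibitem{BHS} J. S. Brauchart, D. P. Hardin and E. B. Saff, \emph{The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere}, Contemp. Math. \textbf{578} (2012), 31--61.

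\bibitem{Etayo} U. Etayo, \emph{Spherical cap discrepancy of the Diamond ensemble}, Discrete Comput. Geom. \textbf{66} (2021), 1218--1238; arXiv:1910.05140.

\bibitem{GG} B. Gariboldi and G. Gigante, work introducing the Pearl ensemble (2026), as cited in \cite[Sec.~1.1]{Kabra}.

\bibitem{Kabra} R. Kabra, W. Dehaen, A. Karlova, M. Hamilton, J. Carreira, M. Ovsjanikov and J. T. Barron, \emph{A linear-time construction on $\mathbb S^2$ achieving a sublinear energy gap on Smale's seventh problem}, arXiv:2611.15783 (2026).

\bibitem{Leopardi} P. Leopardi, \emph{A partition of the unit sphere into regions of equal area and small diameter}, Electron. Trans. Numer. Anal. \textbf{25} (2006), 309--327.

\bibitem{OAI} OpenAI, \emph{Triangular minimality for planar Coulomb renormalized energy}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RSZ} E. A. Rakhmanov, E. B. Saff and Y. M. Zhou, \emph{Minimal discrete energy on the sphere}, Math. Res. Lett. \textbf{1} (1994), 647--662.

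\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

\end{thebibliography}

\end{document}
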